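\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\frA{\mathfrak{A}}

\begin{document}

\title[Improved Aleksandrov estimate]
{A short proof of the improved Aleksandrov estimate
for It\^o processes with drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov showed that the mixed-norm Aleksandrov estimates for
uniformly nondegenerate It\^o processes with singular drift
remain true if, in the restriction on the exponents,
the dimension $d$ is replaced with some $d_{0}<d$.
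We give a short proof of this theorem and of the accompanying
higher summability of Green's functions. Apart from standard
stochastic calculus and real analysis, it uses only the
Brenier--McCann theorem on monotone transport.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq2$, and $p_{0},q_{0}\in[1,\infty)$ are related by
$$
\frac{d}{p_{0}}+\frac{1}{q_{0}}=1.
$$

In \cite{Kr} Krylov studied $\bR^{d}$-valued It\^o processes $x_{t}$
with bounded, uniformly nondegenerate diffusion and with drift
dominated by $h(t,x_{t})$, where $h$ obeys a scale invariant
local $L_{p_{0},q_{0}}$-bound. The central result there, Theorem 3.6,
provides a number $d_{0}\in(1,d)$ such that
\begin{equation}\label{main}
E\int_{0}^{\infty}e^{-\lambda t}f(t,x_{t})\,dt
\leq N\lambda^{-\nu+(d-2d_{0})/(2p)}
\|\Phi_{\lambda}^{1-\nu}f\|_{L_{p,q}(\bR^{d+1}_{+})}
\end{equation}
whenever $\nu:=1-d_{0}/p-1/q\geq0$. Here
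$\Phi_{\lambda}(t,x)=\exp(-c\sqrt\lambda(|x|+\sqrt t))$
with a constant $c>0$. This estimate comes with reverse H\"older
inequalities for Green's functions (Theorems 3.2 and 3.4 of \cite{Kr})
and yields the boundedness of resolvents (Theorem 4.2 of \cite{Kr}).

We reprove these four theorems under the same hypotheses.
Estimate \eqref{main} is contained in Theorem \ref{thm main},
which has the smaller weight $\Phi_{\lambda}$ and constants
independent of $p$, $q$, and $p_{0}$.

The proof in \cite{Kr} starts from a mixed-norm estimate with
singular drift, quoted from \cite{Kr20}. It goes through bounds for exit
times from cylinders and from balls, three decompositions of the path
into excursions, and the local elliptic and parabolic Gehring lemmas.
The parabolic one is stated in \cite{GS} and proved in the appendix
to \cite{Kr21b}. Later treatments under other conditions on the drift
are \cite{Kr21a}, \cite{Kr23}, and the recent book \cite{Kr26}.
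The book also relies on quoted Aleksandrov estimates and on the
parabolic Gehring lemma.

In Section \ref{sec process} we stop the process when its martingale
part and the \emph{variation of its drift} together reach a given level.
Up to that time an Aleksandrov estimate holds regardless of $h$.
We prove it by applying It\^o's formula to the Brenier potentials of the
one-time distributions of the process. A single application of it to $h$
then gives all that we need to know about the drift.

In Section \ref{sec green} one hitting time turns any global estimate
into a local one, in the parabolic and elliptic cases alike.
This step is used twice. The first use allows us to raise the
summability of Green's functions in the whole space, where Gehring's
argument takes a few lines. The second use recovers the local
inequalities with the improved exponent, and summing them over unit
cylinders produces the weight in \eqref{main}. Thus no excursions and
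no local Gehring lemma are needed. Section \ref{sec markov} treats
resolvents.

Several of the ideas are borrowed. The passage from Aleksandrov's
estimate to a reverse H\"older inequality and then to higher summability
is due to Fabes and Stroock \cite{FS}. Restarting and rescaling the process,
and comparing a potential with the time spent in a doubled cylinder,
are taken from \cite{Kr}. Lemma \ref{lem gehring} is the standard
whole-space form of Gehring's lemma \cite{Ge}. Up to the value of the
constant, Lemma \ref{lem alex} is known: see \cite{Kr86} and \cite{Kr20}.
Reaching mixed norms by interpolation is Nazarov's idea \cite{Na}.
The combination of a Brenier potential with the arithmetic-geometric mean
inequality is familiar from the transport proof of the isoperimetric
inequality (see \cite{Vi}) and from Serre's work \cite{Se}. Transport costs
are differentiated along the distributions of a diffusion,
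for instance, in \cite{AJK}. We have not seen the parabolic Aleksandrov
estimate derived in this way before.

For zero drift the optimal elliptic exponent has recently been found in
\cite{HW} and \cite{CTW}, and \cite{LMM} reports on the parabolic case.
We do not use these results and make no attempt to optimize $d_{0}$.

Our notation is mostly that of \cite{Kr}. The open ball in $\bR^{d}$ of
radius $R$ about the origin is $B_{R}$. Points of $\bR^{d+1}$ are
written as $z=(t,x)$, and
$$
C_{T,R}(z)=z+[0,T)\times B_{R},\quad C_{R}(z)=C_{R^{2},R}(z),\quad
\bR^{d+1}_{+}=[0,\infty)\times\bR^{d}.
$$
If $Q=C_{R}(z)$, then $2Q=C_{2R}(z)$. If $U$ is a ball, then $kU$ is the
concentric ball with $k$ times the radius. The mean value of $F$ over
$\Gamma$ is $(F)_{\Gamma}$, and $p'=p/(p-1)$.
For $p,q\in[1,\infty]$, the $L_{p,q}$-norm is composed of the
$L_{p}$-norm in $x$ and the $L_{q}$-norm in $t$, \emph{the one with the
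larger exponent being taken first}. Integrals and norms with no domain
shown are over the whole space. The letter $f$ always stands for a
nonnegative Borel function.

\section{It\^o processes with drift in $L_{p_{0},q_{0}}$}
\label{sec process}

Fix $\delta\in(0,1)$, $\bar H>0$, and a function $W\geq0$ on $(0,1]$ with
$W(0+)=0$. Unless stated otherwise, constants $N$ depend only on
$d,\delta,\bar H,W$. On a probability space with a filtration $\cF_{t}$
consider
$$
x_{t}=x_{0}+m_{t}+\int_{0}^{t}b_{s}\,ds,\qquad z_{t}=(t_{0}+t,x_{t}).
$$
Here $z_{0}=(t_{0},x_{0})$ is $\cF_{0}$-measurable, $b_{t}$ is progressively
measurable and locally integrable in $t$, and $m_{t}$ is a continuous local
martingale with $m_{0}=0$ and
$d\langle m^{i},m^{j}\rangle_{t}=2a^{ij}_{t}\,dt$.

\begin{assumption}\label{ass}
The eigenvalues of $a_{t}$ lie in $[\delta,\delta^{-1}]$, and
$|b_{t}|\leq(\det a_{t})^{1/p_{0}}h(z_{t})$ for a nonrandom Borel function
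$h\geq0$ satisfying
\begin{equation}\label{morrey}
\|h\|^{q_{0}}_{L_{p_{0},q_{0}}(C_{T,R}(z))}\leq\bar HRW(T/R^{2}),
\qquad z\in\bR^{d+1},\quad 0<T\leq R^{2}.
\end{equation}
\end{assumption}

Let $\frA$ be the class of all such processes, on all probability spaces
and with all such $h$. The processes in Section 3 of \cite{Kr} are members
of $\frA$ with $z_{0}=0$.

\begin{remark}\label{rem inv}
The class $\frA$ is preserved by nonrandom translations and by the
following two operations.

(i) \emph{Restarting.} Let $\gamma$ be a stopping time and let
$A\in\cF_{\gamma}$, $A\subset\{\gamma<\infty\}$, $P(A)>0$. Then
$z_{\gamma+t}$ belongs to $\frA$ under $P(\,\cdot\mid A)$. Hence a bound
for an expectation that is valid throughout $\frA$ also holds for
$z_{\gamma+t}$ conditionally on $\cF_{\gamma}$, a.s.\ on
$\{\gamma<\infty\}$. Taking $\gamma=0$ and a countable partition of the
probability space, we also see that, in proving such a bound, we may assume that
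$z_{0}\in C_{1}(z)$ for a nonrandom $z$.

(ii) \emph{Rescaling by $R>0$.} The process
$(R^{-2}t_{0}+t,R^{-1}x_{R^{2}t})$ belongs to $\frA$, with
$Rh(R^{2}t,Rx)$ in place of $h$. This follows from
$1-d/p_{0}-2/q_{0}=-1/q_{0}$ and
\begin{equation}\label{scale}
\|f(R^{2}\,\cdot\,,R\,\cdot\,)\|_{L_{p,q}}=R^{-d/p-2/q}\|f\|_{L_{p,q}}.
\end{equation}
\end{remark}

We will use the following result of Brenier \cite{Br} and McCann
\cite[Section 4]{Mc}; see also Theorems 2.12 and 4.8 of \cite{Vi}.

\begin{theorem}\label{thm brenier}
Let $w$ be a strictly positive probability density on $\bR^{d}$ with finite
second moment. Then there is a convex function $\phi$ on $\bR^{d}$ whose
gradient $D\phi$ maps $w\,dx$ to the uniform distribution on $B_{1}$.
The density $H$ of the absolutely continuous part of the measure
$D^{2}\phi$ satisfies $\det H=|B_{1}|w$ a.e.
\end{theorem}

We call $\phi$ the potential of $w$. Clearly, $|D\phi|\leq1$ a.e.
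The singular part of $D^{2}\phi$ is nonnegative, and $B_{1}$ contains a cube
with edge $2/\sqrt d$. Therefore, by the arithmetic-geometric mean
inequality, for every constant symmetric matrix $a\geq0$,
\begin{equation}\label{amgm}
a^{ij}D_{ij}\phi\geq d\,(|B_{1}|w\det a)^{1/d}\geq2\sqrt d\,(w\det a)^{1/d}
\end{equation}
in the sense of measures.

All the interpolation we need is in the next lemma.

\begin{lemma}\label{lem holder}
Let $n>1$, $K>0$, and let $u,\tilde u\geq0$ be Borel functions on
$\bR^{d+1}$ such that
\begin{equation}\label{mass}
\int u\,dxdt\leq1,\qquad \int u(t,x)\,dx\leq1\quad\text{for a.e. }t,
\end{equation}
\begin{equation}\label{ends}
\int\tilde u\,u^{1/n}\,dxdt\leq K,\qquad
\Big\|\int\tilde u(t,\cdot)\,dt\Big\|_{L_{n'}(\bR^{d})}\leq K.
\end{equation}
Then, for $n/p+1/q\leq1$ and any $f$,
$$
\int f\,\tilde u^{n/p}u^{1-n/p}\,dxdt\leq K^{n/p}\|f\|_{L_{p,q}}.
$$
\end{lemma}

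\begin{proof}
It suffices to bound by $K^{n/p}$ the norm of $\tilde u^{n/p}u^{1-n/p}$
with exponents $p'$ in $x$ and $q'$ in $t$, the variables being taken in the
same order as in $L_{p,q}$. For either fixed order, H\"older's inequality
shows that the points $(1/p,1/q)$ at which this bound holds form a convex
set. By assumption, it holds at $(0,0)$ and $(\frac1{n+1},\frac1{n+1})$ for
both orders, at $(0,1)$ if $x$ comes first, and at $(\frac1n,0)$ if $t$
comes first. These are the vertices of the two triangles into which the
diagonal $p=q$ cuts the region $n/p+1/q\leq1$.
\end{proof}

For $\rho>0$ set
$$
\tau=1\wedge\inf\Big\{t\geq0:|m_{t}|+\int_{0}^{t}|b_{s}|\,ds\geq\rho\Big\}.
$$
Note that $|x_{t}-x_{0}|\leq\rho$ for $t\leq\tau$. The function $h$ plays no
role in the following lemma.

\begin{lemma}\label{lem alex}
If $d/p+1/q\leq1$, then for any $f$
\begin{equation}\label{alex}
E\int_{0}^{\tau}(\det a_{t})^{1/p}f(z_{t})\,dt
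\leq(\rho/\sqrt d)^{d/p}\|f\|_{L_{p,q}}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z_{0}$ is bounded. Fix a constant $T\geq|t_{0}|+1$ and,
for $s\in\bR$, introduce the stopping times
$\eta(s)=(s-t_{0})_{+}\wedge\tau$, so that $\eta(-T)=0$ and $\eta(T)=\tau$.
Let $\zeta$ be the centered Gaussian density on $\bR^{d}$ with covariance
$\varepsilon I$, let $\alpha_{t}=(\det a_{t})^{1/d}$, and define
\begin{gather*}
v_{s}(x)=E\zeta(x-x_{\eta(s)}),\qquad
u(s,x)=EI_{0<s-t_{0}<\tau}\,\zeta(x-x_{\eta(s)}),\\
\tilde u(s,x)=EI_{0<s-t_{0}<\tau}\,\alpha_{\eta(s)}\zeta(x-x_{\eta(s)}).
\end{gather*}
The $v_{s}$ are strictly positive probability densities with Gaussian decay,
they are continuous in $s$, and $u(s,x)\leq v_{s}(x)$. Since $\tau\leq1$,
\eqref{mass} holds. We claim that \eqref{ends} holds with $n=d$ and
$K=\rho/\sqrt d$.

Let $\phi$ be the potential of a density $w$. The function $\phi*\zeta$ is
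smooth and its gradient is bounded by one. Apply It\^o's formula to it between
$\eta(r)$ and $\eta(s)$, where $r<s$, and use \eqref{amgm}. This gives
\begin{equation}\label{ito}
2\sqrt d\int_{r}^{s}\!\!\int w^{1/d}\tilde u\,dxdt
\leq\int\phi\,(v_{s}-v_{r})\,dx+E\int_{\eta(r)}^{\eta(s)}|b_{t}|\,dt.
\end{equation}
Moreover, for every potential $\phi$,
\begin{equation}\label{budget}
\int\phi\,(v_{T}-v_{-T})\,dx\leq E|x_{\tau}-x_{0}|\leq\rho,
\qquad E\int_{0}^{\tau}|b_{t}|\,dt\leq\rho.
\end{equation}
The choice of $r=-T$, $s=T$, and $w$ proportional to
$(\int\tilde u\,dt)^{d'}$ yields the second inequality in \eqref{ends}.

For the first one we let $w$ move with time. Let $\phi_{s}$ be the potential
of $v_{s}$ and let $\phi_{s}^{*}$ be its Legendre transform. The identity
$\phi_{s}^{*}(D\phi_{s}(x))=x\cdot D\phi_{s}(x)-\phi_{s}(x)$ shows that
$\phi_{s}^{*}$ is integrable over $B_{1}$. By adding a constant to
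$\phi_{s}$ we make this integral zero. Then, for all $r$ and $s$, Young's
inequality implies that
\begin{equation}\label{young}
\int\phi_{s}v_{s}\,dx=\int(x\cdot D\phi_{s})v_{s}\,dx
\leq\int\big(\phi_{r}+\phi_{r}^{*}(D\phi_{s})\big)v_{s}\,dx
=\int\phi_{r}v_{s}\,dx.
\end{equation}
Take a partition $-T=s_{0}<\dots<s_{k}=T$. By \eqref{young} and
\eqref{budget},
\begin{align*}
\sum_{i=1}^{k}\int\phi_{s_{i}}(v_{s_{i}}-v_{s_{i-1}})\,dx
&\leq\sum_{i=1}^{k}\int(\phi_{s_{i}}v_{s_{i}}-\phi_{s_{i-1}}v_{s_{i-1}})\,dx\\
&=\int(\phi_{T}v_{T}-\phi_{-T}v_{-T})\,dx\\
&\leq\int\phi_{-T}(v_{T}-v_{-T})\,dx\leq\rho.
\end{align*}
Hence, using \eqref{ito} on $(s_{i-1},s_{i})$ with $w=v_{s_{i}}$ and summing,
we find
$$
2\sqrt d\sum_{i=1}^{k}\int_{s_{i-1}}^{s_{i}}\!\int
v_{s_{i}}^{1/d}\,\tilde u\,dxdt\leq2\rho.
$$
Let the mesh of the partition go to zero. Fatou's lemma and the inequality
$u\leq v$ finish the proof of the claim.

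It remains to remove the mollification. Write the left-hand side of
\eqref{alex} as $\int f\,d\pi$, and let $\pi_{\varepsilon}$ be the convolution
in $x$ of the measure $\pi$ with $\zeta$. It is given by the formula for
$\tilde u$ with $\alpha^{d/p}$ in place of $\alpha$. By H\"older's inequality
$\pi_{\varepsilon}\leq\tilde u^{d/p}u^{1-d/p}$, and Lemma \ref{lem holder}
gives
$$
\int f\pi_{\varepsilon}\,dxdt\leq(\rho/\sqrt d)^{d/p}\|f\|_{L_{p,q}}.
$$
Since $\delta\leq\alpha_{t}\leq\delta^{-1}$, \eqref{ends} also shows that the
$\pi_{\varepsilon}$ are bounded in $L_{1+1/d}(\bR^{d+1})$. Therefore $\pi$ has
a density, $\pi_{\varepsilon}$ converges to it in $L_{1}$ as
$\varepsilon\downarrow0$, and \eqref{alex} follows by Fatou's lemma.
\end{proof}

From now on $\rho=\rho(d,\delta,\bar H,W)\geq1$ is fixed and so large that
\begin{equation}\label{rho}
2\bar HW\Big(\frac1{2\rho^{2}}\Big)\leq\frac1{\sqrt d},\qquad
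\sqrt{2d/\delta}+\frac{\rho}{\sqrt d}\leq\frac{3\rho}4.
\end{equation}
This is possible because $W(0+)=0$ and $1/\sqrt2<3/4$.

\begin{lemma}\label{lem drift}
For every process in $\frA$ we have $P(\tau=1)\geq1/4$.
\end{lemma}

\begin{proof}
We may assume that $z_{0}\in C_{1}(z)$ with nonrandom $z$. Then $z_{t}$
stays in $C:=C_{2,2\rho}(z)$ for $t\leq\tau$. By \eqref{morrey} and \eqref{rho},
$\|hI_{C}\|_{L_{p_{0},q_{0}}}\leq(\rho/\sqrt d)^{1/q_{0}}$. Hence
\eqref{alex} with $f=hI_{C}$ gives
$$
E\int_{0}^{\tau}|b_{t}|\,dt\leq(\rho/\sqrt d)^{d/p_{0}+1/q_{0}}=\rho/\sqrt d.
$$
Also $E|m_{\tau}|^{2}\leq2d/\delta$, so that
$$
\rho P(\tau<1)\leq E|m_{\tau}|+E\int_{0}^{\tau}|b_{t}|\,dt\leq3\rho/4.
$$
This is the assertion.
\end{proof}

Green's measure of the process is the probability measure $\mu$ on
$\bR^{d+1}$ defined by
$$
\mu(f)=E\int_{0}^{\infty}e^{-t}f(z_{t})\,dt.
$$

\begin{corollary}\label{cor global}
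For every process in $\frA$ and $d/p+1/q\leq1$ we have
$\mu(f)\leq N\|f\|_{L_{p,q}}$. If $x_{0}=0$, then also
\begin{equation}\label{tail}
\mu(\{|x|>k\rho\})\leq(7/8)^{k},\qquad k=0,1,\dots
\end{equation}
\end{corollary}

Indeed, put $\tau_{0}=0$ and let $\tau_{k+1}-\tau_{k}$ be the time $\tau$ of
the process restarted at $\tau_{k}$. By Lemma \ref{lem drift},
$Ee^{-\tau}\leq3/4+1/(4e)\leq7/8$. By Remark \ref{rem inv}\,(i), it follows
that $Ee^{-\tau_{k}}\leq(7/8)^{k}$. In particular, $\tau_{k}\to\infty$ a.s., and
\eqref{alex} yields
$$
\mu(f)\leq\sum_{k=0}^{\infty}Ee^{-\tau_{k}}
E\Big(\int_{\tau_{k}}^{\tau_{k+1}}f(z_{t})\,dt\Bigm|\cF_{\tau_{k}}\Big)
\leq8\rho\delta^{-1}\|f\|_{L_{p,q}}.
$$
If $x_{0}=0$, then $|x_{t}|\leq k\rho$ for $t\leq\tau_{k}$, so the left-hand
side of \eqref{tail} is at most $Ee^{-\tau_{k}}$.

\section{Higher summability of Green's functions}
\label{sec green}

By Corollary \ref{cor global}, $\mu$ has a density $G(t,x)$. Set
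$g(x)=\int G(t,x)\,dt$. For $z_{0}=0$ these are the Green's functions $G_{1}$
and $g_{1}$ of \cite{Kr}. We first show that global estimates imply local ones.

\begin{lemma}\label{lem local}
Let $p,q\in[1,\infty]$ and $K$ be such that
\begin{equation}\label{global}
\mu(f)\leq K\|f\|_{L_{p,q}}\quad
\text{for all $f$ and all processes in $\frA$.}
\end{equation}
Then for every process in $\frA$, every $Q=C_{R}(z)$ with $R\leq1$, and any $f$
\begin{equation}\label{local}
\mu(fI_{Q})\leq NKR^{-d/p-2/q}\|f\|_{L_{p,q}(Q)}\,\mu(2Q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f=0$ outside $Q$. Let $\gamma\leq\infty$ be the first time
$z_{t}$ hits $\bar Q$. We compare both sides of \eqref{local} with
$Ee^{-\gamma}$.

All visits to $Q$ occur during $[\gamma,\gamma+R^{2}]$. Apply \eqref{global}
to the process restarted at $\gamma$ and rescaled by $R$. In view of
\eqref{scale},
$$
\mu(f)\leq Ee^{-\gamma}\int_{\gamma}^{\gamma+R^{2}}f(z_{t})\,dt
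\leq eKR^{2-d/p-2/q}\|f\|_{L_{p,q}}\,Ee^{-\gamma}.
$$
Next, apply Lemma \ref{lem drift} to the process restarted at $\gamma$ and
rescaled by $r=R/(2\rho)$. On $\{\gamma<\infty\}$, with conditional probability
at least $1/4$, we have $|x_{t}-x_{\gamma}|\leq R/2$, and hence $z_{t}\in2Q$,
for all $t\in[\gamma,\gamma+r^{2}]$. Therefore
$$
\mu(2Q)\geq\frac{r^{2}}{4e}\,Ee^{-\gamma}
=\frac{R^{2}}{16e\rho^{2}}\,Ee^{-\gamma}.
$$
The two estimates together give \eqref{local}.
\end{proof}

\begin{corollary}\label{cor rh}
Let $R\leq1$, $Q=C_{R}(z)$, and let $B\subset\bR^{d}$ be a ball of radius $R$.
If \eqref{global} holds with $q=p$, then
\begin{equation}\label{rhG}
\|G\|_{L_{p'}(Q)}\leq NKR^{-(d+2)/p}\|G\|_{L_{1}(2Q)}.
\end{equation}
If \eqref{global} holds with $q=\infty$, then
\begin{equation}\label{rhg}
\|g\|_{L_{p'}(B)}\leq NKR^{-d/p}\|g\|_{L_{1}(2B)}.
\end{equation}
\end{corollary}

Indeed, \eqref{rhG} is the dual form of \eqref{local}. For \eqref{rhg}, take
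$f=f(x)$ and sum \eqref{local} over $Q_{k}=[kR^{2},(k+1)R^{2})\times B$,
$k\in\bZ$. Since $\sum_{k}\mu(2Q_{k})=4\|g\|_{L_{1}(2B)}$, the result is the
dual form of \eqref{rhg}.

In the next lemma $X$ is either $\bR^{d}$ with the Euclidean distance or
$\bR^{d+1}$ with the distance $\max(|x-y|,|t-s|^{1/2})$. Open balls in $X$ are
denoted by $U_{R}(z)$.

\begin{lemma}\label{lem gehring}
Let $r>1$, and let $F\geq0$ be a function on $X$ with $\int F=1$ and
$\int F^{r}\leq K$. Suppose that $(F^{r})_{U}\leq K(F)_{4U}^{r}$ for all balls
$U$ of radius at most $1/2$. Then $\int F^{r+\varepsilon}\leq N$ for
$0<\varepsilon\leq\varepsilon_{0}$, where $\varepsilon_{0}>0$ and $N$ depend
only on $d,r,K$.
\end{lemma}

\begin{proof}
Let $\ell>\ell_{0}:=1/|U_{1/10}(0)|$. For almost every $z\in\{F>\ell\}$, the
continuous function $R\mapsto(F)_{U_{R}(z)}$ is greater than $\ell$ for small $R$
and less than $\ell$ for $R\geq1/10$. Attach to $z$ the largest ball centered
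at $z$ on which the mean equals $\ell$. Vitali's covering lemma selects
disjoint balls $U^{i}$ among these such that the $5U^{i}$ cover almost all of
$\{F>\ell\}$. By maximality $(F)_{20U^{i}}\leq\ell$, so that
$$
\int_{F>\ell}F^{r}\leq\sum_{i}\int_{5U^{i}}F^{r}
\leq5^{d+2}K\ell^{r}\sum_{i}|U^{i}|.
$$
Furthermore, $\ell|U^{i}|=\int_{U^{i}}F\leq\ell|U^{i}|/2+\int_{U^{i}}FI_{2F>\ell}$.
Hence, with $N_{1}=2\cdot5^{d+2}K$,
$$
\int_{F>\ell}F^{r}\leq N_{1}\ell^{r-1}\int_{2F>\ell}F.
$$
For $\ell\leq\ell_{0}$ we bound the left-hand side by $K$. Now take
$\varepsilon\in(0,1]$, multiply by $\varepsilon\ell^{\varepsilon-1}$, and
integrate over $\ell\in(0,M)$. For the finite quantity
$J=\int F^{r}(F\wedge M)^{\varepsilon}$ we obtain
$$
J\leq K\ell_{0}^{\varepsilon}+\frac{N_{1}\varepsilon}{r-1}
\int F\big((2F)\wedge M\big)^{r-1+\varepsilon}
\leq K(1+\ell_{0})+\frac{2^{r}N_{1}\varepsilon}{r-1}\,J.
$$
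If $2^{r}N_{1}\varepsilon\leq(r-1)/2$, then $J\leq2K(1+\ell_{0})$, and we let
$M\to\infty$.
\end{proof}

The following statement contains Theorems 3.2 and 3.4 of \cite{Kr}.

\begin{theorem}\label{thm d0}
There are $d_{0}\in(1,d)$ and $K$, depending only on $d,\delta,\bar H,W$, such
that \eqref{global} and \eqref{local} hold whenever $d_{0}/p+1/q\leq1$.
In particular, \eqref{rhG} holds for $p\geq d_{0}+1$, and \eqref{rhg} holds for
$p\geq d_{0}$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor global}, \eqref{global} holds for $(p,q)=(d+1,d+1)$ and
for $(p,q)=(d,\infty)$. By duality, $\int G^{1+1/d}\leq N$ and
$\int g^{d'}\leq N$. Corollary \ref{cor rh} supplies the remaining hypothesis
of Lemma \ref{lem gehring} for $F=G$, $r=1+1/d$, and for $F=g$, $r=d'$.
In the case of $G$ we use here that
$$
U_{R}(t,x)\subset Q\subset2Q\subset U_{4R}(t,x)
\quad\text{for}\quad Q=C_{2R}(t-R^{2},x).
$$
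Consequently, for some $d_{0}<d$ close to $d$ and some $K\geq1$, both the same
for all processes in $\frA$,
$$
\int G^{1+1/d_{0}}\,dxdt\leq K,\qquad\|g\|_{L_{d_{0}'}(\bR^{d})}\leq K.
$$
Also $G$ satisfies \eqref{mass}, because $\mu$ is a probability measure and
$\mu(\Gamma\times\bR^{d})\leq|\Gamma|$ for Borel $\Gamma\subset\bR$.
Lemma \ref{lem holder} with $n=d_{0}$ and $u=\tilde u=G$ now gives
\eqref{global} for $d_{0}/p+1/q\leq1$. The other assertions follow from a
second application of Lemma \ref{lem local} and Corollary \ref{cor rh}.
\end{proof}

We come to the main result. It implies \eqref{main}, since
$\Phi_{\lambda}\leq\Phi_{\lambda}^{1-\nu}$ and
$-\nu+(d-2d_{0})/(2p)=-1+d/(2p)+1/q$.

\begin{theorem}\label{thm main}
Let Assumption \ref{ass} hold and let $z_{0}=0$. Take $d_{0}$ from Theorem
\ref{thm d0}, and set $c=1/(20\rho)$ and
$\Phi_{\lambda}(t,x)=\exp(-c\sqrt\lambda(|x|+\sqrt t))$. Then for all
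$p,q\in[1,\infty]$ with $d_{0}/p+1/q\leq1$, all $\lambda>0$, and all Borel
$f\geq0$
\begin{equation}\label{final}
E\int_{0}^{\infty}e^{-\lambda t}f(t,x_{t})\,dt
\leq N\lambda^{-1+d/(2p)+1/q}\|\Phi_{\lambda}f\|_{L_{p,q}(\bR^{d+1}_{+})},
\end{equation}
where $N=N(d,\delta,\bar H,W)$. In particular, for $p\geq d_{0}$ and $f=f(x)$,
$$
E\int_{0}^{\infty}e^{-\lambda t}f(x_{t})\,dt
\leq N\lambda^{-1+d/(2p)}\|e^{-c\sqrt\lambda|x|}f\|_{L_{p}(\bR^{d})}.
$$
\end{theorem}

\begin{proof}
Rescaling by $\lambda^{-1/2}$ reduces \eqref{final} to the case $\lambda=1$.
The cylinders $Q=C_{1}(z)$ with $z\in\{0,1,\dots\}\times d^{-1}\bZ^{d}$ cover
$\bR^{d+1}_{+}$. Their doubles overlap at most $N(d)$ times, and on each double
$\Phi_{1}$ varies by a factor of at most $e^{6}$. Hence, by Theorem \ref{thm d0},
$$
\mu(f)\leq N\sum_{Q}\|f\|_{L_{p,q}(Q)}\,\mu(2Q)
\leq N\|\Phi_{1}f\|_{L_{p,q}(\bR^{d+1}_{+})}\,\mu(1/\Phi_{1}).
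$$
Since $1/\Phi_{1}\leq e^{2c|x|}+e^{2\sqrt t}$ and $e^{1/10}<8/7$, \eqref{tail}
shows that
$$
\mu(1/\Phi_{1})\leq\sum_{k=0}^{\infty}e^{(k+1)/10}(7/8)^{k}
+\int_{0}^{\infty}e^{2\sqrt t-t}\,dt<\infty.
$$
This proves \eqref{final}. The last assertion is the case $q=\infty$.
\end{proof}

\begin{remark}
In \cite{Kr} the rate $c$ is written as $\theta/32$. There $\theta\in(0,1)$ is a
constant such that each process of the class stays within distance $R$ of its
starting point up to time $\theta R^{2}$ with probability at least $1/2$.
Theorem \ref{thm main} holds with this rate too, for any such $\theta$ and with $N$
depending also on $\theta$. To see this, let
$\sigma=1\wedge\inf\{t:|x_{t}-x_{0}|\geq1\}$. Then
$Ee^{-\sigma}\leq(1+e^{-\theta})/2\leq e^{-\theta/4}$, and the proof of
\eqref{tail} gives $\mu(\{|x|>k\})\leq e^{-k\theta/4}$. This bounds
$\mu(1/\Phi_{1})$ for $c=\theta/32$, and the rest of the proof is unchanged.
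\end{remark}

\section{The case of Markov processes}
\label{sec markov}

Consider a Markov process $(z_{t},P_{z})$ on $\bR^{d+1}$ which, under each
$P_{z}$, starts at $z$ and belongs to $\frA$. The diffusion processes in
Section 4 of \cite{Kr} are of this kind, after $\delta$ and $\bar H$ are adjusted.
Set
$$
R_{\lambda}f(z)=E_{z}\int_{0}^{\infty}e^{-\lambda t}f(z_{t})\,dt.
$$
As in \cite{Kr}, the bound for $R_{\lambda}$ follows from the weighted estimate
by Minkowski's inequality.

\begin{theorem}
If $d_{0}/p+1/q\leq1$ and $\lambda>0$, then for any $f$
$$
\|R_{\lambda}f\|_{L_{p,q}(\bR^{d+1}_{+})}
\leq N\lambda^{-1}\|f\|_{L_{p,q}(\bR^{d+1}_{+})}.
$$
\end{theorem}

\begin{proof}
Let $f$ and $\Phi_{\lambda}$ be zero for negative times. After a translation,
\eqref{final} bounds $R_{\lambda}f(t,x)$ by $N\lambda^{-1+d/(2p)+1/q}$ times the
$L_{p,q}$-norm in $(s,y)$ of $\Phi_{\lambda}(s,y)f(t+s,x+y)$. Take the
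$L_{p,q}$-norm of the latter quantity in $(t,x)$. If $p\geq q$, the four norms
come in the order $y,s,x,t$, and by Minkowski's inequality the result can only
increase if we pass to $y,x,s,t$. If $p\leq q$, we pass in the same way from
$s,y,t,x$ to $s,t,y,x$. In both cases the new expression equals
$\|\Phi_{\lambda}\|_{L_{p,q}}\|f\|_{L_{p,q}}$, and
$\|\Phi_{\lambda}\|_{L_{p,q}}\leq N\lambda^{-d/(2p)-1/q}$ by \eqref{scale}.
\end{proof}

\end{document}
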